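\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Ev{\mathbb{E}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Tr{\mathrm{Tr}\,}
\newcommand\re{\mathrm{Re}\,}
\newcommand\im{\mathrm{Im}\,}
\newcommand\dg{^\dagger}
\newcommand\half{\tfrac{1}{2}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Optimal Regularity and Noise Number of Stochastic Schr\"odinger Equations for Positive Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every positive master equation with a bounded generator, in finite or infinite dimension $d$, is shown to have a diffusive stochastic Schr\"odinger equation (SSE) with Lipschitz coefficients, hence with unique solutions. This regularity is optimal. A qubit always admits a polynomial SSE, but each $d\geq3$ has a positive master equation with no differentiable SSE at all. The least number of real noises compatible with continuity is also found. For a generic positive master equation with $3\leq d<\infty$ it is $d$, $d-1+\lfloor(\sqrt{8d-7}-1)/2\rfloor$ or $2d-2$, depending on how the phase of the state vector is treated.
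\end{abstract}
\maketitle

A Comment by Di\'osi \cite{Dio14} refuted the claim \cite{BasDurHin13} that a Markovian stochastic Schr\"odinger equation (SSE) with linear mean dynamics forces that dynamics to be completely positive (CP). His counterexample is a qubit SSE whose noise coefficient is discontinuous at the poles of the Bloch sphere. The algebraic side of the problem has since been settled. Caiaffa, Smirne and Bassi \cite{CaiSmiBas17} wrote down an SSE for every positive master equation in finite dimension $d$. Di\'osi \cite{Dio16} parametrized all such SSEs and pointed out the precursors \cite{Dio88,Gis90}. Later work has turned mostly to jump processes \cite{SetPii26}.

These constructions treat each state vector separately. They leave open how regular the resulting equation can be, and how many noises a regular equation needs. I answer both questions. Theorem 1 gives a well-posed Lipschitz SSE for every bounded positive generator, including $d=\infty$. Theorem 2 shows that differentiability can be demanded only for $d=2$. Theorem 3 finds the least number of noises, which is a free parameter in existing schemes \cite{CaoHeLi25}.

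Let the Hilbert space be separable, with orthonormal basis $e_k$ and dimension $2\leq d\leq\infty$. In the master equation $\dot\rho=\Lc(\rho)$, let $\Lc$ be a bounded linear map on the self-adjoint trace-class operators, with $\Tr\Lc(\rho)=0$. For a unit vector $\psi$ put $P=\psi\psi\dg$ and $Q=1-P$. The transition rate operator \cite{Dio88,Dio16} and the total rate are
\begin{equation}\label{W}
W=Q\Lc(P)Q,\qquad w=\Tr W=-\psi\dg\Lc(P)\psi .
\end{equation}
I call $\Lc$ \emph{positive} if $W\geq0$ for all $\psi$. This is the known condition for $e^{t\Lc}$ to preserve positivity \cite{CaiSmiBas17}. It is necessary because $W$ is the derivative of $Qe^{t\Lc}(P)Q$ at $t=0$. Its sufficiency also follows from Theorem 1.

An SSE of $\Lc$ is a norm-conserving It\^o equation
\begin{equation}\label{SSE}
d\psi=a(\psi)dt+\sum_{k=1}^N b_k(\psi)d\xi_k,
\end{equation}
with $N\leq\infty$ independent real Wiener processes $\xi_k$, such that
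\begin{equation}\label{mean}
a\psi\dg+\psi a\dg+\sum_k b_kb_k\dg=\Lc(P)
\end{equation}
for all unit $\psi$. A change of the phase gauge replaces $b_k$ by $Qb_k$. This changes neither $N$ nor, for the worse, the regularity, so I assume $b_k\perp\psi$. Projecting (\ref{mean}) with $Q$ gives
\begin{equation}\label{bbW}
\sum_k b_kb_k\dg=W .
\end{equation}
Conversely, any solution of (\ref{bbW}) satisfies (\ref{mean}) with
\begin{equation}\label{drift}
a=\Lc(P)\psi+\half w\psi,
\end{equation}
because $\Lc(P)P+P\Lc(P)+W=\Lc(P)-wP$. So far everything is known \cite{CaiSmiBas17,Dio16}. The drift (\ref{drift}) is polynomial, and all the difficulty lies in factorizing $W$ as a function of $\psi$. I write $\Vert b\Vert^2=\sum_k\Vert b_k\Vert^2$, and regularity of $b=(b_k)$ always refers to this norm. I call $b$ \emph{covariant} if $b(e^{i\alpha}\psi)=e^{i\alpha}b(\psi)$, so that $P$ obeys a closed equation.

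\medskip
\textbf{Theorem 1.} \emph{Let $\Lc$ be positive, $d\leq\infty$, and $\gamma=\sup_\psi w$. In the Hilbert--Schmidt norm,
\begin{equation}\label{Lip}
\Vert W_\psi^{1/2}-W_\varphi^{1/2}\Vert_2\leq3\sqrt{2\gamma}\,\arccos|\psi\dg\varphi| .
\end{equation}
The SSE with the drift (\ref{drift}) and $b_k=W^{1/2}e_k$ has a unique strong solution for each initial unit vector. The solution is continuous, has unit norm at all times, and satisfies $\Ev[P_t|\mathcal{F}_s]=e^{(t-s)\Lc}(P_s)$ for $t\geq s$.}
\medskip

For finite $d$, Lipschitz continuity of $W^{1/2}$ could be taken from the classical theorem on $C^2$ matrix functions \cite{Fre68}, with a constant that grows with $d$. I use instead the fact that $W$ is a polynomial of low degree.

Join the two rays by a geodesic $\psi_\theta=\psi\cos\theta+\chi\sin\theta$, where $\chi$ is a unit vector orthogonal to $\psi$. Since $W$ is cubic in $P$, the operator $W(\theta)$ is a trigonometric polynomial of degree at most 3 in $2\theta$, and it is nonnegative for all real $\theta$. The operator Fej\'er--Riesz theorem \cite{Ros68} says that a nonnegative operator trigonometric polynomial of degree $k$ equals $X\dg X$, where $X$ is a polynomial of degree $k$ in the variable on the unit circle. After multiplying $X$ by a phase, we have
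\begin{equation}
W(\theta)=X(\theta)\dg X(\theta),\quad X(\theta)=\sum_{j=0}^3X_je^{i(2j-3)\theta}.
\end{equation}
Here $\Vert X(\theta)\Vert_2^2=\Tr W(\theta)\leq\gamma$ for all $\theta$. Bernstein's inequality, applied to $\re\Tr Y\dg X(\theta)$ for each Hilbert--Schmidt $Y$, gives $\Vert X'(\theta)\Vert_2\leq3\sqrt\gamma$. The Araki--Yamagami inequality \cite{AraYam81} states that
\[
\Vert(X\dg X)^{1/2}-(Y\dg Y)^{1/2}\Vert_2\leq\sqrt2\,\Vert X-Y\Vert_2 .
\]
Together these prove (\ref{Lip}).

Since $\arccos|\psi\dg\varphi|\leq\frac\pi2\Vert\psi-\varphi\Vert$, both $a$ and $b$ are bounded and Lipschitz on the unit sphere. Extend them by $a(\lambda\psi)=\lambda a(\psi)$ and $b(\lambda\psi)=\lambda b(\psi)$ for $\lambda\geq0$. The extensions are globally Lipschitz, so (\ref{SSE}) has a unique continuous strong solution \cite{DaPZab}. Equation (\ref{mean}) and $\psi\dg b_k=0$ now hold for vectors of any length, hence $d\Vert\psi\Vert^2=0$. By It\^o's rule and (\ref{mean}), $\Tr AP_t-\int_0^t\Tr A\Lc(P_u)du$ is a martingale for every bounded self-adjoint $A$. Thus $\Ev[P_t|\mathcal{F}_s]$ solves the master equation with the value $P_s$ at $t=s$, and that solution is unique. This completes the proof.

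The choice $b_{jk}=(e_j\dg\psi)W^{1/2}e_k$ is Lipschitz as well, and covariant. The proof also works unchanged for positive generators $\Lc_t$ that are strongly measurable in $t$ with locally bounded norm. It therefore covers P-divisible dynamics. Through the interaction picture, it covers $\dot\rho=-i[H,\rho]+\Lc(\rho)$ in mild form with any self-adjoint $H$, bounded or not.

CP master equations have SSEs with polynomial coefficients. One might expect the same of positive ones, and blame the singularity in \cite{Dio14} on a particular choice. This is right for qubits only.

\medskip
\textbf{Theorem 2.} \emph{For $d=2$, every positive $\Lc$ has a covariant SSE with polynomial coefficients. For each $3\leq d\leq\infty$ there are a positive $\Lc$ and a state $e_0$ such that no SSE of $\Lc$, with any $N\leq\infty$, has $b$ differentiable at $e_0$.}
\medskip

For $d=2$ we have $W=wQ$, and $w$ is a quadratic polynomial in the Bloch vector $n_k=\psi\dg\sigma_k\psi$. Its homogenization is nonnegative on the cone $n_0^2=|\mathbf{n}|^2$. A quadratic form that is nonnegative on the zero set of an indefinite one becomes positive semidefinite when a suitable real multiple of the latter is added \cite{Mor93}. Hence $w=\sum_{j=1}^4f_j(\mathbf{n})^2$ on the Bloch sphere, with real affine $f_j$. Since $\sum_k(\sigma_k-n_k)P(\sigma_k-n_k)=2Q$, the vectors
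\begin{equation}
b_{jk}=2^{-1/2}f_j(\mathbf{n})(\sigma_k-n_k)\psi
\end{equation}
solve (\ref{bbW}). The master equation of \cite{Dio14} has $w=2n_z^2$, so the three coefficients $n_z(\sigma_k-n_k)\psi$ remove its singularity.

For $d\geq3$ I use generators of the form
\begin{equation}\label{LPsi}
\Lc(\rho)=\Psi(\rho)-\half\{\Psi^\ast(1),\rho\},
\end{equation}
where $\Psi$ is linear and preserves Hermiticity, and $\Psi^\ast$ is its dual. Then $W=Q\Psi(P)Q$. Suppose that $W=0$ at $e_0$ and that $b$ is differentiable there. Then $b(e_0)=0$. For $x\perp e_0$ and $\psi_\tau=(1-\tau^2\Vert x\Vert^2)^{1/2}e_0+\tau x$, we get
\begin{equation}\label{Taylor}
b(\psi_\tau)=\tau D(x)+o(\tau),
\end{equation}
with $D=(D_k)$ real-linear in $x$. The leading term of $W$ must therefore be a sum of squares of linear terms. Korobenko and Sawyer \cite{KorSaw21} used this obstruction, with Choi's biquadratic form, for general matrix functions. The task here is to realize it by a master equation.

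Let first $d\geq4$. Let $\Pi$ project on a finite-dimensional subspace orthogonal to $e_0$, let $\Phi$ be a positive map on the operators of that subspace, and put $\Psi(\rho)=\Phi(\Pi\rho\Pi)$. Then $\Lc$ is positive and $W=0$ at $e_0$. For $x=\Pi x$, Eqs.~(\ref{bbW}) and (\ref{Taylor}) give $\Phi(xx\dg)=\sum_kD_k(x)D_k(x)\dg$. Write $D_k(x)=A_kx+B_k\bar x$ and average over the phase of $x$. The result is
\begin{equation}\label{dec}
\Phi(\rho)=\sum_k\left(A_k\rho A_k\dg+B_k\rho^TB_k\dg\right),
\end{equation}
which says that $\Phi$ is decomposable. Conversely, a decomposable $\Phi$ has the polynomial noise coefficients $QA_k\Pi\psi$ and $QB_k\overline{\Pi\psi}$. So \emph{this master equation has a differentiable SSE if and only if $\Phi$ is decomposable}. Choi's positive map on $3\times3$ matrices is not decomposable \cite{Cho75}, which settles $d\geq4$.

This route is closed for $d=3$, because all positive maps on $2\times2$ matrices are decomposable \cite{Sto63}. Nonnegative Hermitian $2\times2$ quadratic matrices in four real variables need not be sums of squares \cite{Hil08}, but only a special subspace of them arises from master equations. The following one does. In the basis $e_0,e_1,e_2$ write $\psi=(\psi_0,x_1,x_2)^T$, and let $\Pi$ project on the span of $e_1,e_2$. Put
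\begin{equation}\label{qutrit}
\Psi(\rho)=\kappa\left(\rho^T+G\rho G\dg\right)+\rho_{22}Y+\eps\,\Tr(\Pi\rho)\,\Pi,
\end{equation}
where $\eps=1/64$, $Y=\frac i2(e_2e_1\dg-e_1e_2\dg)$ and $G\psi=(0,x_2-ix_1,-x_1)^T$. The constant $\kappa>0$ is fixed below.

Choose the phase so that $\psi_0$ is real. Take $\varphi\perp\psi$ and write $\varphi\dg=(\eta_0,\eta_1,\eta_2)$, $\eta=(\eta_1,\eta_2)$ and $\eta\cdot x=\eta_1x_1+\eta_2x_2$. Orthogonality gives $\varphi\dg\bar\psi=\varphi\dg(\bar\psi-\psi)=-2i\,\eta\cdot\im x$. Hence $\varphi\dg W\varphi=F(x,\eta)$, where
\begin{align}
F&=\kappa\left(4|\eta\cdot\im x|^2+|g|^2\right)+E+\eps\Vert x\Vert^2\Vert\eta\Vert^2,\label{F}\\
g&=\eta_1x_2-(\eta_2+i\eta_1)x_1,\quad E=-|x_2|^2\,\im\bar\eta_1\eta_2 .\nonumber
\end{align}

First I show that $\Lc$ is positive. On the compact set $\Vert x\Vert=\Vert\eta\Vert=1$, let $Z$ be the subset where $\eta\cdot\im x=g=0$. Then $E\geq0$ on $Z$. Indeed, if $\im x\neq0$, then $\eta$ is a complex multiple of a real vector and $E=0$. If $\im x=0$, then $g=0$ gives $\eta=\mu(x_1,x_2-ix_1)$ and $E=|\mu|^2x_1^2x_2^2$. Thus $E+\eps>0$ on an open neighborhood of $Z$. Outside that neighborhood, the bracket in (\ref{F}) has a positive lower bound. Fix $\kappa$ so large that $F>0$ on the whole compact set. By homogeneity $F\geq0$ everywhere, so $\Lc$ is positive. Also $W=0$ at $e_0$.

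Now suppose that (\ref{Taylor}) holds. Fix $x$ and $\eta$, and choose $\eta_0=O(\tau)$ so that $\varphi\perp\psi_\tau$. Equation (\ref{bbW}) reads $\tau^2F(x,\eta)=\sum_k|\varphi\dg b_k(\psi_\tau)|^2$. In the limit $\tau\to0$ this gives $F=\Vert\beta\Vert^2$, where $\beta(x,\eta)$ is a vector of $\mathbb{C}^N$ or $\ell^2$, linear in $\eta$ and real-linear in $x$. In the real coordinates
\begin{align*}
l_0&=\im x_2,& l_2&=\re x_1-\im x_2,\\
l_1&=-\im x_1,& l_3&=\re x_2+2\,\im x_1,
\end{align*}
we can write $\beta=\sum_{j=0}^3(\eta_1u_j+\eta_2v_j)\,l_j$ with constant vectors $u_j,v_j$. I evaluate $\beta$ on two curves with a real parameter $y$. The bracket in (\ref{F}) vanishes on both.

The first curve is $\eta=(1,y)$, $x=(1+y^2-iy)(1,y+i)$. On it $l_j=y^j$ and $E=0$. So $\beta$ is a polynomial $p(y)=\sum_{j=0}^4p_jy^j$, with $p_3=u_3+v_2$, $p_4=v_3$ and
\begin{equation}
\Vert p(y)\Vert^2=\eps\,(y^4+3y^2+1)(y^4+3y^2+2).
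\end{equation}
Hence $\Vert p_4\Vert=\sqrt\eps$, $\Vert p(\pm1)\Vert<6\sqrt\eps$ and $\Vert p(\pm2)\Vert<30\sqrt\eps$. The identity $12p_3=p(2)-p(-2)-2p(1)+2p(-1)$ then gives $\Vert p_3\Vert<7\sqrt\eps$.

The second curve is $\eta=(1,y-i)$, $x=(1,y)$. On it $(l_0,l_1,l_2,l_3)=(0,0,1,y)$ and $E=y^2$. So $\beta$ is a polynomial $q(y)=q_0+q_1y+q_2y^2$, with
\begin{gather}
q_1=u_3+v_2-iv_3=p_3-ip_4,\label{q1}\\
\Vert q(y)\Vert^2=y^2+\eps\,(y^2+1)(y^2+2).
\end{gather}
Comparing coefficients, we find $\Vert q_0\Vert^2=2\eps$, $\Vert q_2\Vert^2=\eps$ and $\Vert q_1\Vert^2+2\,\re q_0\dg q_2=1+3\eps$. Therefore $\Vert q_1\Vert^2\geq1+(3-2\sqrt2)\eps>1$. But (\ref{q1}) gives $\Vert q_1\Vert<8\sqrt\eps=1$. This contradiction proves Theorem 2.

I turn to the number of noises, for finite $d$. The Comment \cite{Dio14} compared two parametrizations of CP SSEs: by the noise coefficients \cite{BasDurHin13}, and by the symmetric noise correlations \cite{WisDio01}. It showed that they agree state by state, up to an orthogonal mixing of the noises. For positive dynamics the correlations are encoded in \cite{Dio16}
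\begin{equation}
S=\sum_kb_kb_k^T .
\end{equation}
Once continuity in $\psi$ is required, the two descriptions need different numbers of noises. There are three natural requirements:
\begin{enumerate}
\item[(a)] $b$ is continuous on the unit sphere.
\item[(b)] $b$ is Borel, while $S$ is continuous and $S(e^{i\alpha}\psi)=e^{2i\alpha}S(\psi)$.
\item[(c)] $b$ is continuous and covariant.
\end{enumerate}
Requirement (b) says that $P$ has its own Fokker--Planck equation with continuous coefficients; solutions of (\ref{SSE}) are then meant in the weak sense.

Call $\Lc$ \emph{strictly positive} if $W\geq0$ has rank $d-1$ for every $\psi$. Such generators are open and dense among the positive ones, since adding $\delta(1\,\Tr\rho-d\rho)$ to $\Lc$, with $\delta>0$ and $d$ the dimension, adds $\delta Q$ to $W$. They include all Lindblad generators with a nonsingular Kossakowski matrix.

\medskip
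\textbf{Theorem 3.} \emph{Let $d<\infty$, and let $m$ be the largest integer with $m(m+1)/2\leq d-1$. Every positive $\Lc$ has SSEs meeting (a), (b), (c) with, respectively,
\begin{equation}\label{Ns}
N_a=\begin{cases}1,&d=2\\ d,&d\geq3\end{cases},\quad N_b=d-1+m,\quad N_c=2d-2
\end{equation}
noises. In (a) and (c), $b$ can be chosen Lipschitz, and real analytic if $\Lc$ is strictly positive. For every strictly positive $\Lc$, none of the three numbers can be lowered.}
\medskip

Put $r=d-1$. For strictly positive $\Lc$, the operator $W^{1/2}=(W+P)^{1/2}-P$ is analytic in $\psi$. Moreover, (\ref{bbW}) then forces the $b_k$ to span $\psi^\perp$ over $\mathbb{C}$, so $N\geq r$. This spanning property is all that the lower bounds use.

For (a), take $b_k=W^{1/2}e_k$. For $d=2$ take instead the single vector $\sqrt w\,(-\bar\psi_2,\bar\psi_1)^T$, noting that $\sqrt w=\Vert W^{1/2}\Vert_2$ is Lipschitz. Suppose that $N=r$ is possible. Gram--Schmidt applied to $\psi,b_1,\dots,b_r$ gives a continuous section of the fibration $U(d)\to S^{2d-1}$. By its exact homotopy sequence, $\pi_{2r}U(r)\to\pi_{2r}U(r+1)$ is then injective. These groups are $\mathbb{Z}/r!$ and $0$ \cite{Bot58}. Hence $r=1$.

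For (c), let $J_k$ be the shift matrices $(J_k)_{ij}=\delta_{i,j+k}$, $|k|\leq r$, with $J_0=1$. The number $\varphi\dg J_k\psi$ is the coefficient of $z^k$ in $(\sum_i\bar\varphi_iz^i)(\sum_j\psi_jz^{-j})$. This product is nonzero when $\varphi,\psi\neq0$, so the vectors $J_k\psi$ span $\mathbb{C}^d$. (This is the known transitivity of Toeplitz matrices \cite{Azo86}.) Consequently
\[
\Gamma=P+\sum_{k\neq0}QJ_kPJ_k\dg Q
\]
is invertible for every $\psi$, and it commutes with $P$. The $2r$ vectors
\begin{equation}\label{bToep}
b_k=W^{1/2}\,\Gamma^{-1/2}\,QJ_k\psi,\qquad0<|k|\leq r,
\end{equation}
are covariant, have the stated regularity, and satisfy $\sum_kb_kb_k\dg=W^{1/2}QW^{1/2}=W$.

The lower bound follows Hopf's method for nonsingular bilinear maps \cite{Hop41}. The vector $(\varphi\dg\psi,\varphi\dg b_1,\dots,\varphi\dg b_N)$ never vanishes for unit $\psi$ and $\varphi$. Under $\psi\to e^{i\alpha}\psi$, $\varphi\to e^{i\alpha'}\varphi$ it is multiplied by $e^{i(\alpha-\alpha')}$. It is thus a nowhere vanishing section of the sum of $N+1$ copies of a line bundle on $\mathbb{CP}^r\times\mathbb{CP}^r$. That line bundle has first Chern class $\pm(h_1-h_2)$, where $h_1,h_2$ are the hyperplane classes. The Euler class of the sum must vanish, so $(h_1-h_2)^{N+1}=0$ in $\mathbb{Z}[h_1,h_2]/(h_1^{r+1},h_2^{r+1})$. By the binomial formula this requires $N+1>2r$.

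For (b), note that covariant vectors orthogonal to $\psi$ form the tangent bundle $\Tc$ of $\mathbb{CP}^r$. It has rank $r$ and Chern classes $c_k=\binom dkh^k$, where $h$ is the hyperplane class. Requirement (b) makes $S$ a continuous section of $\mathrm{Sym}^2\Tc$. The matrix $B$ with columns $b_k$ has rank $r$, so by Sylvester's inequality $S=BB^T$ has rank at least $2r-N$. If $N<r+m$, the corank of $S$ in $\Tc$ is therefore less than $m$ everywhere. The same holds for a close smooth approximation of $S$.

Now I use the formula for symmetric degeneracy loci \cite{HarTu84}. For a generic smooth section of $\mathrm{Sym}^2\Tc$, the set where the corank is at least $m$ is Poincar\'e dual to
\begin{equation}\label{HT}
2^m\det\left(c_{m+1-2i+j}\right)_{i,j=1}^m .
\end{equation}
This class must vanish if the set is empty. By the dual Jacobi--Trudi identity, (\ref{HT}) equals $2^m\Delta\,h^{m(m+1)/2}$. Here $\Delta$ is the Schur polynomial of the self-conjugate partition $(m,m-1,\dots,1)$, evaluated at $d$ ones. It is the dimension of an irreducible representation of $U(d)$, hence positive. Since $m(m+1)/2\leq r$, the class is nonzero. Thus $N\geq r+m$.

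To reach this bound, recall that the complex symmetric matrices of corank $j$ form a submanifold of real codimension $j(j+1)$. For $j>m$ this exceeds $2r$. By transversality, $\mathrm{Sym}^2\Tc$ has a smooth section $\sigma$ of rank at least $r-m$ everywhere. Take a Borel Takagi decomposition $\sigma=\sum_{j=1}^r\lambda_j\chi_j\chi_j^T$, where the $\chi_j$ are an orthonormal basis of $\psi^\perp$ and $\lambda_1\geq\dots\geq\lambda_r\geq0$. By compactness there is $c>0$ such that $\lambda_j\geq c$ for all $j\leq r-m$ and all $\psi$. Put $\mu_j=\min(\lambda_j/c,1)$ and use the noise coefficients
\begin{equation}
\sqrt{\tfrac{1+\mu_j}2}\,W^{1/2}\chi_j,\qquad i\sqrt{\tfrac{1-\mu_j}2}\,W^{1/2}\chi_j .
\end{equation}
They satisfy (\ref{bbW}). Those of the second kind vanish for $j\leq r-m$, which leaves $r+m$ noises. Their correlation is $S=W^{1/2}s\,(W^{1/2})^T$, with
\[
s=\sum_j\mu_j\chi_j\chi_j^T=f(\sigma\sigma\dg)\,\sigma,\qquad f(t)=1/\max(c,\sqrt t).
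\]
This is continuous and has the required phase dependence. Theorem 3 is proved.

Ref.~\cite{CaiSmiBas17} builds its SSE from $d-1$ eigenvectors of $W$, with complex noises. The argument for (a) shows that, for $d\geq3$ and strictly positive $\Lc$, those coefficients are discontinuous however they are chosen. The covariant SSE (\ref{bToep}) has the same number of real noises and is Lipschitz. Theorem 3 applies to CP dynamics too, where the usual SSE spends at least one real noise on each of up to $d^2-1$ Lindblad operators.

Ref.~\cite{BasDurHin13} sought to derive complete positivity from the existence of an SSE. By Theorem 1, even a well-posed Lipschitz SSE implies nothing beyond positivity. Differentiability does restrict the dynamics for $d\geq3$, but in the family leading to (\ref{dec}) it enforces decomposability and no more. Unbounded dissipators are not treated here, and the question raised in \cite{Dio14}, whether non-CP SSEs describe anything physical, remains open.

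\begin{thebibliography}{99}
\bibitem{Dio14} L. Di\'osi, Phys. Rev. Lett. \textbf{112}, 108901 (2014).
\bibitem{BasDurHin13} A. Bassi, D. D\"urr, and G. Hinrichs, Phys. Rev. Lett. \textbf{111}, 210401 (2013).
\bibitem{CaiSmiBas17} M. Caiaffa, A. Smirne, and A. Bassi, Phys. Rev. A \textbf{95}, 062101 (2017).
\bibitem{Dio16} L. Di\'osi, \emph{New results unearthed from urtexts of quantum state diffusion}, arXiv:1612.08726.
\bibitem{Dio88} L. Di\'osi, Phys. Lett. A \textbf{114}, 451 (1986); J. Phys. A \textbf{21}, 2885 (1988).
\bibitem{Gis90} N. Gisin, Helv. Phys. Acta \textbf{63}, 929 (1990).
\bibitem{SetPii26} A. Smirne, M. Caiaffa, and J. Piilo, Phys. Rev. Lett. \textbf{124}, 190402 (2020); for a review, F. Settimo and J. Piilo, arXiv:2605.07797.
\bibitem{CaoHeLi25} Y. Cao, M. He, and X. Li, arXiv:2509.19887.
\bibitem{Fre68} M. I. Freidlin, Theory Probab. Appl. \textbf{13}, 354 (1968); R. S. Phillips and L. Sarason, J. Math. Mech. \textbf{17}, 891 (1968).
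\bibitem{Ros68} M. Rosenblum, J. Math. Anal. Appl. \textbf{23}, 139 (1968).
\bibitem{AraYam81} H. Araki and S. Yamagami, Commun. Math. Phys. \textbf{81}, 89 (1981).
\bibitem{DaPZab} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions} (Cambridge University Press, 1992), Chap.~7.
\bibitem{Mor93} J. J. Mor\'e, Optim. Methods Softw. \textbf{2}, 189 (1993).
\bibitem{KorSaw21} L. Korobenko and E. Sawyer, \emph{Sums of squares II: matrix functions}, arXiv:2107.12505. For sums of squares and generators of positive semigroups on real matrices, see I. Klep, K. \v{S}ivic, and A. Zalar, arXiv:2401.17425.
\bibitem{Cho75} M.-D. Choi, Linear Algebra Appl. \textbf{12}, 95 (1975); E. St{\o}rmer, Proc. Amer. Math. Soc. \textbf{86}, 402 (1982).
\bibitem{Sto63} E. St{\o}rmer, Acta Math. \textbf{110}, 233 (1963).
\bibitem{Hil08} R. Hildebrand, Linear Algebra Appl. \textbf{429}, 901 (2008), in the dual language of separable matrices.
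\bibitem{WisDio01} H. M. Wiseman and L. Di\'osi, Chem. Phys. \textbf{268}, 91 (2001).
\bibitem{Bot58} R. Bott, Michigan Math. J. \textbf{5}, 35 (1958).
\bibitem{Azo86} E. A. Azoff, Mem. Amer. Math. Soc. \textbf{64}, no.~357 (1986).
\bibitem{Hop41} H. Hopf, Comment. Math. Helv. \textbf{13}, 219 (1941).
\bibitem{HarTu84} J. Harris and L. W. Tu, Topology \textbf{23}, 71 (1984); T. J\'ozefiak, A. Lascoux, and P. Pragacz, Math. USSR Izv. \textbf{18}, 575 (1982). For the topological formulation, see L. M. Feh\'er, A. N\'emethi, and R. Rim\'anyi, Canad. Math. Bull. \textbf{48}, 547 (2005).
\end{thebibliography}
\end{document}
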